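\documentclass{amsart}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\pf}{pf}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Pfaffian Quartic Surfaces and Ulrich Bundles from Six Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coskun, Kulkarni and Mustopa proved that each smooth quartic surface in $\PP^3$ carries a 14-dimensional family of simple rank-2 Ulrich bundles with determinant $\cO(3)$, and so is a linear Pfaffian. We give an elementary proof. Six general points of the surface determine explicit skew-symmetric matrices of sizes 3 and 5, and the implicit function theorem deforms their direct sum to a Pfaffian representation of the surface.

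The resulting bundles are stable, by linear algebra on the same two matrices. They therefore yield a 14-dimensional family of irreducible 8-dimensional representations of the Clifford algebra of any nondegenerate ternary quartic form.
\end{abstract}
\maketitle

\section{Introduction}

On a quartic surface, rank-2 Ulrich bundles, Pfaffian representations and representations of Clifford algebras can all be read off from a single skew-symmetric matrix of linear forms. The purpose of this note is to construct that matrix directly.

We work over an algebraically closed field $k$ of characteristic zero. Let $X\subseteq\PP^3$ be a smooth quartic surface with hyperplane class $H$. A vector bundle $\cE$ of rank $r$ on $X$ is \textit{Ulrich} if $\pi_*\cE\cong\cO_{\PP^2}^{4r}$, where $\pi:X\to\PP^2$ is the projection from a point outside $X$. A ternary quartic form $f$ is \textit{nondegenerate} if the surface $X_f=\{w^4=f(x_1,x_2,x_3)\}$ is smooth. Its \textit{generalized Clifford algebra} $C_f$ has generators $u_1,u_2,u_3$ and relations
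\[
(\alpha_1u_1+\alpha_2u_2+\alpha_3u_3)^4=f(\alpha_1,\alpha_2,\alpha_3),\qquad \alpha_i\in k.
\]
Van den Bergh \cite{vdB} identified the representations of $C_f$ with the Ulrich bundles on $X_f$. This led Coskun, Kulkarni and Mustopa to the following theorem, which they proved with ``simple'' in place of ``stable'' (Theorem 1.1 in \cite{CKM}).

\begin{thm}\label{bundles}
On any smooth quartic surface $X\subseteq\PP^3$ there is a 14-dimensional family of stable, hence simple, rank-2 Ulrich bundles with $c_1=3H$ and $c_2=14$.
\end{thm}

By work of Beauville \cite{Bea}, such bundles are cokernels of skew-symmetric matrices, whence the next statement (Corollary 1.2 in \cite{CKM}). In our argument it is obtained first, in Proposition \ref{exist}.

\begin{cor}\label{pfaffian}
The equation of any smooth quartic surface is the Pfaffian of an $8\times8$ skew-symmetric matrix of linear forms.
\end{cor}

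For a general quartic this is due to Beauville and Schreyer \cite{Bea}, who checked by computer that the Pfaffian map has surjective differential at some matrix. That method does not say which quartics lie in the image. The proof in \cite{CKM} goes through the Brill--Noether theory of curves of genus 19, theorems of Aprodu--Farkas and Basili, and a dimension count in the Hilbert scheme of 14 points. Aprodu, Farkas and Ortega \cite{AFO} extended the existence result to K3 surfaces satisfying a Noether--Lefschetz open condition.

The simplest earlier proof that we know is Faenzi's \cite{Fae}, which covers all K3 surfaces with a very ample polarization and also gives stability. On a quartic, he applies the Serre construction to five points and makes an elementary modification at a sixth. He shows that the resulting sheaf is simple and deforms it using Mukai's smoothness theorem. He then proves that the general deformation is locally free and stable, either by theorems of Artamkin and Qin or by two dimension counts in the moduli space.

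Stability is what the application to Clifford algebras requires. The following is Theorem 1.3 of \cite{CKM}, where $f$ is assumed general.

\begin{thm}\label{clifford}
For any nondegenerate ternary quartic form $f$, the stable bundles on $X_f$ given by Theorem \ref{bundles} yield a 14-dimensional family of irreducible 8-dimensional representations of $C_f$.
\end{thm}

In this generality the statements already follow from \cite{Fae}, \cite{vdB} and \cite{CKM2}. Our contribution is the proof, which applies to quartics and not to arbitrary K3 surfaces. It uses no Brill--Noether theory, no Serre construction and no deformation theory of sheaves. Existence rests on linear algebra and on the openness of a morphism of smooth varieties with surjective differential.

Here is an outline. Divide a skew-symmetric $8\times8$ matrix into blocks of sizes 3 and 5. Then
\[
\Pf\begin{pmatrix}A&tB\\-tB^T&C\end{pmatrix}=t\,a^TBc+O(t^3),
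\]
where $a$ and $c$ are the vectors of submaximal Pfaffians of $A$ and $C$. We let the three linear forms $a_i$ vanish at a general point of $X=\{F=0\}$, and the five quadrics $c_j$ at five more. The equation $a^TBc=F$ is linear in $B$, and it has a solution. At that solution the map $(A,B,C)\mapsto a^TBc$ is a submersion: varying $B$ gives all quartics through the six points, and linear changes of coordinates supply the six missing directions. The error term can therefore be absorbed, so $tF$ is a Pfaffian for some $t\neq0$. Finally, a destabilizing line bundle would give a 4-dimensional isotropic subspace for the matrix. Having one is a closed condition, and $A\oplus C$ has none.

Several ingredients are borrowed. The configuration of five points and one more is Faenzi's, and our construction may be viewed as a matrix counterpart of his. The $5\times5$ matrix of five points is an instance of the Buchsbaum--Eisenbud structure theorem \cite{BE}, and is used for cubic surfaces in \cite{Bea} and \cite{Tan}. B\"ohning, von Bothmer and Buhr \cite{BBB} use first-order perturbations of matrices with vanishing Pfaffian, including sums of two $3\times3$ blocks, to describe limits of Pfaffian representations of cubic threefolds. The dictionary between matrices, bundles and representations in Sections \ref{prelim} and \ref{reps} is essentially standard (see \cite{Bea,CH,CKM2,vdB}); we prove the parts that we need.

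\section{Preliminaries}\label{prelim}

Let $R=k[x_0,x_1,x_2,x_3]$, with graded pieces $R_d$ and fraction field $K$. We also write $w$ for $x_0$. Throughout, $X=\{F=0\}$ is a smooth quartic surface.

\subsection{Pfaffians}
Let $\cS$ be the space of skew-symmetric $8\times8$ matrices with entries in $R_1$. The Pfaffian is a polynomial map $\Pf:\cS\to R_4$ between vector spaces of dimensions 112 and 35. Recall that $\det M=\Pf(M)^2$, that $\Pf(gMg^T)=\det(g)\Pf(M)$, and that
\begin{equation}\label{adj}
MM^\sharp=M^\sharp M=\Pf(M)\,I.
\end{equation}
Here $M^\sharp$ is a skew-symmetric matrix whose off-diagonal entries are, up to sign, the $6\times6$ principal Pfaffians of $M$. Up to sign, these are also the derivatives of the Pfaffian with respect to the entries of $M$.

If $A$ is skew-symmetric of odd size, $\pf(A)$ denotes the column vector whose $i$-th entry is $(-1)^{i+1}$ times the Pfaffian of $A$ with row and column $i$ deleted. It satisfies $A\pf(A)=0$.

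\begin{defn}
A subspace $U\subseteq k^8$ is \textit{isotropic} for $M\in\cS$ if the linear form $u^TMv$ is zero for all $u,v\in U$. We let $\cS^\circ\subseteq\cS$ be the set of matrices with no 4-dimensional isotropic subspace.
\end{defn}

The set $\cS^\circ$ is open, because its complement is the projection of a closed subset of $G(4,8)\times\cS$ and the Grassmannian $G(4,8)$ is complete.

\subsection{Ulrich Bundles}
Given $M\in\cS$ with $\Pf(M)=F$, define $\cE_M$ by
\begin{equation}\label{res}
0\longrightarrow\cO_{\PP^3}(-1)^8\xrightarrow{\ M\ }\cO_{\PP^3}^8\longrightarrow\cE_M\longrightarrow0.
\end{equation}
Then $\bigoplus_mH^0(\cE_M(m))=R^8/MR^8$, and in particular $H^0(\cE_M)=k^8$.

\begin{prop}\label{ulrich}
The sheaf $\cE_M$ is a rank-2 Ulrich bundle on $X$ with $c_1=3H$ and $c_2=14$. The pairing $u^TM^\sharp v$ induces an isomorphism $\bigwedge^2\cE_M\cong\cO_X(3)$.
\end{prop}

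\begin{proof}
By (\ref{adj}), $F$ annihilates $\cE_M$ and the pairing descends to a map $\bigwedge^2\cE_M\to\cO_X(3)$. By the chain rule, the partial derivatives of $F$ are linear combinations of the entries of $M^\sharp$, so $M^\sharp$ vanishes nowhere on $X$. Hence $M$ has rank exactly 6 at each point of $X$. It follows that $\cE_M$ is locally free of rank 2 on $X$ and that the map is an isomorphism.

Choose coordinates in which $\pi$ forgets $w$. The coefficient $M_w$ of $w$ in $M$ has Pfaffian $F(1,0,0,0)\ne0$, so we can write
\begin{equation}\label{T}
M=(wI-T)M_w,\qquad T=x_1T_1+x_2T_2+x_3T_3,\quad T_i\in\mathrm{Mat}_8(k).
\end{equation}
Thus $R^8/MR^8$ is $k[x_1,x_2,x_3]^8$ with $w$ acting as $T$, and $\pi_*\cE_M=\cO_{\PP^2}^8$. Finally, Riemann--Roch gives $8=\chi(\cE_M)=4+\frac12(3H)^2-c_2$, so $c_2=14$.
\end{proof}

\subsection{Stability and Moduli}
A rank-2 bundle $\cE$ on $X$ with $c_1=3H$ is \textit{slope-stable} if $c_1(\cL)\cdot H<6$ for every invertible subsheaf $\cL\subseteq\cE$. Slope-stable bundles are (Gieseker) stable, stable bundles are simple, and stable bundles with given rank and Chern classes have a coarse moduli scheme (Sections 1.2 and 4.3 of \cite{HL}). The dimension of a family of stable bundles means the dimension of its image in this scheme.

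\begin{prop}\label{stable}
If $M\in\cS^\circ$ and $\Pf(M)=F$, then $\cE_M$ is slope-stable.
\end{prop}

\begin{proof}
Suppose that $\cL\subseteq\cE_M$ is invertible with $d=c_1(\cL)\cdot H\geq6$. The rank-4 bundle $\pi_*\cL$ has degree $d-6$, since on the plane quartic $D$ lying over a line we have $\chi(\cL|_D)=d-2$. Composing $\pi_*\cL\subseteq\cO_{\PP^2}^8$ with a suitable coordinate projection gives an injection $\pi_*\cL\to\cO_{\PP^2}^4$. Its determinant is a nonzero section of $\cO_{\PP^2}(6-d)$, hence a nonzero constant. So $\pi_*\cL$ is trivial, and $V=H^0(\cL)\subseteq k^8$ has dimension 4.

For $u,v\in V$ the section $u\wedge v$ of $\bigwedge^2\cE_M$ is zero. The cubic $u^TM^\sharp v$ therefore vanishes on $X$, and so it is zero. Let $U\subseteq k^8$ be the 4-dimensional annihilator of $V$ under the dot product. Extending scalars to $K$, we have shown that $M^\sharp V_K\subseteq U_K$, and equality holds because $M^\sharp$ is invertible over $K$. By (\ref{adj}), $MU_K=V_K$. Hence $U$ is isotropic for $M$, a contradiction.
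\end{proof}

\begin{lem}\label{orbits}
Let $M,M'\in\cS$ have Pfaffian $F$, and let $\cE_M$ be simple. Then $\cE_M\cong\cE_{M'}$ if and only if $M'=gMg^T$ for some $g\in\mathrm{SL}_8$. The stabilizer of $M$ in $\mathrm{SL}_8$ is $\{\pm I\}$.
\end{lem}

\begin{proof}
The columns of $M$ are a basis of the degree-1 relations in $R^8/MR^8$. So isomorphisms $\cE_M\to\cE_{M'}$ correspond, by their action on sections, to matrices $P\in\mathrm{GL}_8$ such that $PM=M'Q$ for some $Q\in\mathrm{GL}_8$. This proves the ``if'' part. It also shows that any $g$ fixing $M$ is scalar, hence $\pm I$.

Conversely, transposing $PM=M'Q$ gives $Q^TM'=MP^T$, so $Q^T$ defines an isomorphism $\cE_{M'}\to\cE_M$. By simplicity $Q^TP=\lambda I$ with $\lambda\in k^*$. Then $M'=gMg^T$ for $g=\lambda^{-1/2}P$, and taking Pfaffians gives $\det g=1$.
\end{proof}

\section{Pfaffians and Ulrich Bundles on Quartic Surfaces}

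\subsection{Two matrices attached to six points}\label{six}
Let $p_1,\dots,p_5\in\PP^3$ be points of which no four are coplanar. All such quintuples are projectively equivalent. We may therefore identify $\PP^3$ with the hyperplane $y_1+\dots+y_5=0$ of $\PP^4$ so that $p_i=[e_i-e_{i+1}]$, where the $e_i$ are the standard basis vectors and indices are taken modulo 5. Put
\[
C=\begin{pmatrix}
0&y_1&0&0&-y_5\\
-y_1&0&y_2&0&0\\
0&-y_2&0&y_3&0\\
0&0&-y_3&0&y_4\\
y_5&0&0&-y_4&0
\end{pmatrix},\qquad
c=\pf(C)=\begin{pmatrix}y_2y_4\\y_3y_5\\y_4y_1\\y_5y_2\\y_1y_3\end{pmatrix}.
\]
The quadrics $c_j=y_{j+1}y_{j+3}$ vanish at $p_1,\dots,p_5$. They are linearly independent, since $c_j$ is the only one that is nonzero at $e_{j+1}-e_{j+3}$.

Let $p_6$ be a point with $c(p_6)\neq0$, let $a_1,a_2,a_3$ be a basis of the linear forms vanishing at $p_6$, and put
\[
A=\begin{pmatrix}0&a_3&-a_2\\-a_3&0&a_1\\a_2&-a_1&0\end{pmatrix},\qquad
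a=\pf(A)=\begin{pmatrix}a_1\\a_2\\a_3\end{pmatrix}.
\]

\begin{lem}\label{codim}
The space $W=\{a^TBc: B\in\mathrm{Mat}_{3\times5}(R_1)\}$ has codimension at most 6 in $R_4$.
\end{lem}

\begin{proof}
Let $\mathfrak a$ and $\mathfrak c$ be the ideals generated by the $a_i$ and by the $c_j$, so that $W=(\mathfrak{ac})_4$. Modulo $\mathfrak c$, the product of two cyclically nonadjacent variables is zero, so only monomials of the form $y_i^my_{i+1}^n$ survive. Multiplying $\sum y_j=0$ by $y_i$ and by $y_iy_{i+1}$ gives
\[
y_i^2\equiv-y_i(y_{i-1}+y_{i+1}),\qquad y_i^2y_{i+1}\equiv-y_iy_{i+1}^2\pmod{\mathfrak c}.
\]
Hence $R_4/\mathfrak c_4$ is spanned by the five monomials $y_i^2y_{i+1}^2$.

It remains to see that $\dim\mathfrak c_4/W\le1$. Fix a vector representing $p_6$ and a linear form $z$ with $z(p_6)=1$. Since $R/\mathfrak a=k[z]$, the five entries of $z^2c$ span $\mathfrak c_4/W$. From $Cc=0$ and $C\equiv zC(p_6)\pmod{\mathfrak a}$ we get $C(p_6)\,z^2c\equiv0\pmod W$. The constant matrix $C(p_6)$ has rank 4 because $c(p_6)\ne0$, so these five entries satisfy four independent relations.
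\end{proof}

\begin{lem}\label{noiso}
The block-diagonal matrix $A\oplus C$ lies in $\cS^\circ$.
\end{lem}

\begin{proof}
Over $K$, the form $A\oplus C$ has rank 6, and its kernel is spanned by $(a,0)$ and $(0,c)$. Suppose that $U\subseteq k^3\oplus k^5$ is isotropic of dimension 4. Isotropic subspaces of a 6-dimensional symplectic space have dimension at most 3, so $U_K$ contains a nonzero vector $(\alpha a,\beta c)$ with $\alpha,\beta\in K$. Every $k$-linear equation of $U$ is satisfied by this vector.

As $\dim U<5$, some nonzero equation of $U$ involves only the last five coordinates. The $c_j$ are independent over $k$, so $\beta=0$ and $\alpha\neq0$. The $a_i$ are independent too, so no equation of $U$ involves the first three coordinates. Thus $U\supseteq k^3\oplus0$, which is impossible since $A\neq0$.
\end{proof}

\subsection{Constructing a Pfaffian representation}
We now place the six points on $X$. Let $J\subseteq R_4$ be the span of the forms $x_i\,\partial F/\partial x_j$.

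\begin{lem}\label{choice}
The points $p_1,\dots,p_6$ can be chosen so that $F\in W$ and $W+J=R_4$.
\end{lem}

\begin{proof}
The partial derivatives of $F$ have no common zero in $\PP^3$, so they form a regular sequence of cubics. They thus have no linear syzygy, and $\dim J=16$.

We choose the points in order. Given $p_1,\dots,p_{m-1}$ with $m\le6$, take $G_m\in J\setminus kF$ vanishing at all of them. Then take $p_m\in X$ outside $\{G_m=0\}$ and outside the span of any three or fewer earlier points; if $m=6$, require also $c(p_6)\neq0$. This is possible because $X$ is irreducible and we have excluded finitely many proper closed subsets.

The matrix $(G_m(p_n))$ is triangular with nonzero diagonal, so evaluation at the six points maps $J$ onto $k^6$. The kernel of the evaluation map $R_4\to k^6$ therefore has codimension 6, and together with $J$ it spans $R_4$. This kernel contains $F$ and $W$, and by Lemma \ref{codim} it equals $W$.
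\end{proof}

The next result contains Corollary \ref{pfaffian}.

\begin{prop}\label{exist}
There is a matrix $M\in\cS^\circ$ with $\Pf(M)=F$ at which the differential of $\Pf:\cS\to R_4$ is surjective.
\end{prop}

\begin{proof}
For $N\in\cS$ and $t\in k$ write, in blocks of sizes 3 and 5,
\[
N=\begin{pmatrix}A'&B'\\-B'^T&C'\end{pmatrix},\qquad
N_t=\begin{pmatrix}A'&tB'\\-tB'^T&C'\end{pmatrix}.
\]
A perfect matching of $\{1,\dots,8\}$ has either one or three edges joining $\{1,2,3\}$ to $\{4,\dots,8\}$. Sorting the terms of the Pfaffian accordingly gives
\begin{equation}\label{expand}
\Pf(N_t)=t\,\Phi(N)+t^3\,\Psi(N),\qquad\Phi(N)=\pf(A')^TB'\pf(C'),
\end{equation}
for a polynomial map $\Psi:\cS\to R_4$.

Take $A$ and $C$ as in Section \ref{six}, for points as in Lemma \ref{choice}. Since $F\in W$, there is a $B$ with $a^TBc=F$. The matrix $N^*$ with blocks $A,B,C$ then has $\Phi(N^*)=F$.

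We claim that $d\Phi$ is surjective at $N^*$. Its image contains $W$, since $\Phi$ is linear in $B'$. Next, substituting $x_j+sx_i$ for $x_j$ in the entries of $N^*$ gives a line in $\cS$ with parameter $s$. Along this line $\Phi$ equals $F(\dots,x_j+sx_i,\dots)$, whose derivative at $s=0$ is $x_i\,\partial F/\partial x_j$. So the image also contains $J$, and the claim follows from $W+J=R_4$.

Now consider
\[
\Theta:\cS\times\mathbb A^1\to R_4\times\mathbb A^1,\qquad
\Theta(N,t)=\bigl(\Phi(N)+t^2\Psi(N),\ t\bigr).
\]
Let $\Omega$ be the open set of pairs $(N,t)$ at which $d\Theta$ is surjective and $N_t\in\cS^\circ$. It contains $(N^*,0)$, by the claim and Lemma \ref{noiso}. The morphism $\Theta|_\Omega$ is smooth, hence open (Proposition III.10.4 and Exercise III.9.1 in \cite{Har}). Thus $\Theta(\Omega)$ is an open neighbourhood of $(F,0)$, and it contains $(F,t)$ for some $t\neq0$.

Let $(N,t)\in\Omega$ be a preimage. Then $N_t\in\cS^\circ$, and $\Pf(N_t)=tF$ by (\ref{expand}). For this fixed $t$, the map $\Phi+t^2\Psi$ has surjective differential at $N$. Scaling the off-diagonal blocks by $t$ is a linear automorphism of $\cS$, so (\ref{expand}) shows that $d\Pf$ is surjective at $N_t$. Since $\Pf$ is homogeneous of degree 4, the matrix $M=t^{-1/4}N_t$ has the required properties.
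\end{proof}

\subsection{Proof of Theorem \ref{bundles}}\label{family}
The matrices satisfying the conclusion of Proposition \ref{exist} form a nonempty smooth locally closed subset of $\cS$, of pure dimension $112-35=77$, which is invariant under $\mathrm{SL}_8$. Let $\cP$ be one of its irreducible components. It is invariant too, since $\mathrm{SL}_8$ is connected.

The tautological matrix has constant rank 6 on $X\times\cP$, so its cokernel is a vector bundle there. Its restrictions $\cE_M$ are stable rank-2 Ulrich bundles with $c_1=3H$ and $c_2=14$, by Propositions \ref{ulrich} and \ref{stable}. By Lemma \ref{orbits}, the nonempty fibres of the map from $\cP$ to the moduli scheme are $\mathrm{SL}_8$-orbits of dimension 63. The image therefore has dimension $77-63=14$. \qed

\section{Irreducible Representations of the Clifford Algebra}\label{reps}

A representation $C_f\to\mathrm{Mat}_m(k)$ amounts to three matrices $T_1,T_2,T_3$ with $(\sum x_iT_i)^4=f\cdot I$. Two representations are \textit{equivalent} if they are conjugate. A representation is \textit{irreducible} if the $T_i$ have no common invariant subspace other than $0$ and $k^m$; by Burnside's theorem this means that it is surjective.

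\begin{proof}[Proof of Theorem \ref{clifford}]
Take $F=w^4-f$, and let $\cP$ be as in Section \ref{family}. For $M\in\cP$, formula (\ref{T}) defines matrices $T_1,T_2,T_3$ that depend regularly on $M$. The form $F$ annihilates $R^8/MR^8=k[x_1,x_2,x_3]^8$, on which $w$ acts as $T$. Hence $T^4=f\cdot I$, and we obtain an 8-dimensional representation $\phi_M$ of $C_f$.

Suppose that $V\subseteq k^8$ is an invariant subspace of dimension $m$, with $0<m<8$. Then $V\otimes k[x_1,x_2,x_3]$ is a graded $R$-submodule of $R^8/MR^8$. It defines a subsheaf $\mathcal F\subseteq\cE_M$ with $\pi_*\mathcal F=\cO_{\PP^2}^m$. This subsheaf has rank $m/4<2$ and the same reduced Hilbert polynomial as $\cE_M$, contradicting stability. So $\phi_M$ is irreducible.

An isomorphism $\cE_M\cong\cE_{M'}$ is the same thing as a graded automorphism of the free module $k[x_1,x_2,x_3]^8$, that is, an element of $\mathrm{GL}_8$, which intertwines the two actions of $w$. Thus $\phi_M$ and $\phi_{M'}$ are equivalent exactly when $\cE_M\cong\cE_{M'}$. The equivalence classes of the $\phi_M$ are therefore parametrized by the 14-dimensional family of Section \ref{family}.
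\end{proof}

\end{document}
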